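# Singular fibers, Pontrjagin numbers and the homology of the universal complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in all degrees the rational homology of the universal complex of singular fibers for maps with one-dimensional fibers, allowing singularities with moduli. For every admissible class of such maps, the homology of the complex of connected singular fibers is the rational cobordism group of the class. Thus singular fibers give complete cobordism invariants modulo torsion in every dimension. In particular, every Pontrjagin number of a closed oriented $4k$-manifold is a weighted count of the singular fibers of any generic map into $\mathbb R^{4k-1}$. We also show that no other fiber dimension yields such formulas for all Pontrjagin classes and all targets, and we determine exactly which classes can be counted when the fiber dimension is even.

## 1 Introduction

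In [S04], Saeki arranged the singular fibers of maps $f\colon M\to N$ with $\dim M>\dim N$ into a cochain complex, modelled on Vassiliev's complex of singular points [V]. Its cohomology classes are cobordism invariants. The basic question about this theory is how much these invariants detect.

In low dimensions they detect a great deal. In [S06] they were shown to be complete for four cobordism groups of Morse functions on surfaces. Saeki and Yamamoto [SY06] proved that the signature of a closed oriented $4$-manifold is the algebraic number of fibers of type $\mathrm{III}^8$ of any stable map into a $3$-manifold. In [SY07] they related these fibers to the first Pontrjagin class and the first Miller–Morita–Mumford class. These arguments start from lists of singular fibers. Such lists cannot be continued indefinitely, because in high dimensions singularities have moduli and stable maps are not dense.

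The earlier work closest to ours is that of Kalmár [Ka]. He glued a classifying space out of vector bundles, one for each stable singular fiber. Under hypotheses satisfied by fold maps, he identified its Betti numbers with those of the universal complex. For fold maps, our Theorem 2.6 should be regarded as a form of his result. Sadykov [Sa] determined rational cobordism invariants of Morin maps. Fold maps and Morin maps, however, do not exist on all manifolds: if the fibers are curves, they force $p_j(TM-f^*TN)$ to vanish rationally for $j\ge2$.

We have three aims. The first is to compute the homology of the universal complex for maps with one-dimensional fibers, in all degrees and for arbitrary generic singularities (Theorem 2.6).

The second is to extend the signature formula to all Pontrjagin numbers in all dimensions, and to show that the complex contains no further rational invariants of generic maps (Theorem 2.7).

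The third is to see what survives for fibers of higher dimension (Theorem 2.8). For even-dimensional fibers we obtain a complete answer. For three-dimensional fibers we find an obstruction governed by modular forms.

The proof rests on a rigidity property of real curves. Apart from the circle and the definite fold point, a connected fiber has only finitely many symmetries up to homotopy, and the contributions of the two exceptions cancel. Several tools are borrowed:

- the spectral sequence of a classification, from Kazarian [Kz];
- the use of bordism of strata, from Rimányi and Szűcs [RS];
- the division of moduli into cells, from Vassiliev [V];
- the separate treatment of circles and definite folds, from Kalmár [Ka].

Compact symmetry groups of germs were studied by Jänich [J] and Wall [W80]. Lemma 3.1 is close to results of Wall, and we include a direct proof.

We prove that the weights exist, but we give no closed formula for them. Where there are moduli, they depend on a choice of cells made once and for all. They are invariants of $C^\infty$ equivalence of fibers, and we do not claim that they are invariants of $C^0$ equivalence.

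All manifolds and maps are smooth. Homology and cohomology have rational coefficients.

## 2 Preliminaries

In this section we define the universal complex and state the results.

Let $q\ge1$. For a map $f\colon M\to N$ with $\dim M-\dim N=q$, put $\nu_f=TM-f^*TN$. We call $f$ *oriented* if $\nu_f$ is oriented.

A *singularity* is a contact equivalence class of germs $F\colon(\mathbb R^{m+q},0)\to(\mathbb R^m,0)$ with $m\geq1$, $dF_0=0$ and finite Tjurina number $t(F)$, that is, finite extended contact codimension. Its *corank* is $m$. A singular point of $f$ with finite Tjurina number determines a singularity, by elimination of the variables in which $f$ is regular. The singularity $x_1^2+\dots+x_{q+1}^2$ is the *definite fold*. All others are called *essential*.

Let $\mathcal P=\mathcal P(m,r)$ be the space of polynomial maps $\mathbb R^{m+q}\to\mathbb R^m$ of degree at most $r$. We use the following standard facts (see [GWPL, W81]).

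- **(V1)** If $r\ge t(F)+2$, then $F$ is $r$-determined and $\mathcal P$ is the base of a versal deformation of $F$.
- **(V2)** Every deformation is induced from a versal one, and two versal deformations agree after trivial parameters are added. Near any nearby parameter, a versal base is a product of versal bases of the singular points of that fiber.
- **(V3)** The jets with $t>t_0$ form an algebraic set whose codimension tends to infinity with $t_0$.

The next proposition replaces the lists of singularities. It is proved in Section 3.

**Proposition 2.1.** *The essential singularities can be divided into* classes, *each with a fixed corank and a* depth *$c\geq1$, with finitely many classes of each depth, so that the following hold.*

1. *For suitable large $r$, the representatives of a class $\alpha$ form a semialgebraic submanifold $J_\alpha\subset\mathcal P$. The inclusion of a contact orbit into $J_\alpha$ is a homotopy equivalence.*
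2. *Let $F$ have depth $c$. Near the origin of a versal base of $F$, the sum of the depths of the essential singular points of a fiber is at most $c$. Equality holds exactly on a submanifold $B_F$ of codimension $c$. Each fiber over $B_F$ has one singular point, which lies in the class of $F$ and depends smoothly on the parameter. The family over $B_F$ is Whitney regular along these points.*
3. *The germs of maps with depth greater than $c$, or with infinite Tjurina number, are defined by a semialgebraic condition on a finite jet, of codimension greater than $c+q$.*

We fix such a division. A simple singularity forms a class by itself, of depth $t(F)$.

The *depth of a fiber* is the sum of the depths of its essential singular points. By (2) it is upper semicontinuous in proper families. The normal space $\xi_F$ of $B_F$ is a quotient of the Tjurina module of $F$.

**Definition 2.2.** A proper map $f\colon M\to N$ is *generic* if all its singular points have finite Tjurina number and, for each $y\in N$, the Kodaira–Spencer map
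$$T_yN\to\xi_{F_1}\oplus\dots\oplus\xi_{F_s}$$
is onto. Here $F_1,\dots,F_s$ are the essential singularities of the fiber over $y$.

This is a multijet transversality condition. Hence generic maps are dense, also relative to a boundary on which the map is already generic. Every $C^\infty$ stable map is generic. The fibers of depth $c$ of a generic map lie over a submanifold of codimension $c$. If $M$ is compact, only finitely many fibers have depth $\dim N$.

From now until Theorem 2.8 we take $q=1$.

**Definition 2.3.** The *essential part* of a fiber is the union of those components which contain an essential singular point. It is a finite graph whose vertices carry singularities. The other components are circles and definite fold points.

Two fibers of oriented maps have the same *type* if their essential parts can be joined by a family in which each vertex stays in its class. A type is *connected* if its graph is nonempty and connected. It is *co-orientable* if no closed family reverses the orientation of $\xi=\bigoplus\xi_{F_i}$.

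Section 4 gives an equivalent description, which shows that there are finitely many types of each depth.

**Definition 2.4.** A set $\tau$ of connected oriented fibers is *admissible* if:

- it contains the circle and the definite fold point;
- its other members form a union of types;
- the condition that all components of a fiber lie in $\tau$ is open in smooth proper families.

A *$\tau$-map* is a proper oriented map all of whose fibers satisfy this condition. We write $\mathrm{Cob}_\tau(p)$ for the group of $\tau$-maps of closed $(p+1)$-manifolds into $\mathbb R^p$, modulo $\tau$-maps of cobordisms into $\mathbb R^p\times[0,1]$.

Fold maps, simple fold maps and Morin maps give admissible sets. So do all maps with finite Tjurina numbers. For this last set, genericity gives $\mathrm{Cob}_\tau(p)=\Omega^{SO}_{p+1}$.

**Definition 2.5.** Let $C_c(\tau)$ be the rational vector space spanned by the co-oriented types of depth $c$ with components in $\tau$. Reversing a co-orientation changes the sign of the generator.

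For a type $\mathfrak F$ of depth $c$, take a family over a small $c$-disk transverse to $\mathfrak F$ and generic over the boundary sphere. Let $\partial\mathfrak F$ be the signed sum of the fibers of depth $c-1$ over this sphere. This defines the *universal complex* $\mathcal C(\tau)$. Its quotient by the span of the disconnected types and the empty type is denoted by $\mathcal C^{\mathrm{con}}(\tau)$.

This is the rational, oriented version of the universal homology complex of [S06], with circles and definite fold points disregarded. That $\partial$ is well defined, with $\partial^2=0$, will follow from Proposition 4.3.

A generic $\tau$-map $f$ of a closed manifold into an oriented $p$-manifold has a *count* $\#f\in C_p(\tau)$. It is the sum of the fibers of depth $p$, co-oriented by the target.

**Theorem 2.6.** *For every admissible $\tau$ and every $p\ge1$, the count induces an isomorphism*
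$$\mathrm{Cob}_\tau(p)\otimes\mathbb Q\;\cong\;H_p(\mathcal C^{\mathrm{con}}(\tau)).$$
*Moreover, $H_*(\mathcal C(\tau))$ is the free graded commutative algebra on these groups. In particular, a generic $\tau$-map into $\mathbb R^p$ has finite order in the cobordism group if and only if every cocycle vanishes on its count.*

For Morse functions on oriented surfaces, the only connected type of depth one is the figure eight. Its count is, up to sign, the invariant $\max(f)-\min(f)$ of [S06].

**Theorem 2.7.** *Let $\tau$ consist of all connected fibers with finite Tjurina numbers. Then*
$$H_p(\mathcal C^{\mathrm{con}}(\tau))\cong\Omega^{SO}_{p+1}\otimes\mathbb Q\qquad(p\geq1).$$
*For each rational polynomial $P$ of degree $4k\geq 4$ in the Pontrjagin classes, there is a cocycle $w_P$, supported on connected types of depth $4k-1$, such that*
$$w_P(\#f)=\langle P(\nu_f),[M]\rangle \tag{2.1}$$
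*for every generic map $f$ of a closed oriented $4k$-manifold $M$ into an oriented $(4k-1)$-manifold $N$. For $N=\mathbb R^{4k-1}$, the right hand side is the Pontrjagin number $P[M]$.*

*Conversely, the value of any cocycle of $\mathcal C(\tau)$ on $\#f$, for closed oriented $N$, is a universal polynomial in the classes $f_!P(\nu_f)$ evaluated on $[N]$.*

Since there are finitely many types, every generic map $M\to\mathbb R^{4k-1}$ has at least $|P[M]|/C_P$ connected singular fibers of maximal depth, where $C_P$ depends only on $P$.

Now let $q$ be arbitrary and let $p=4k-q\ge1$. Call a Pontrjagin polynomial $P$ of degree $4k$ *$q$-countable* if there is a rational function $w$ on oriented $C^\infty$ equivalence classes of fibers with the following property. For all closed oriented $M^{4k}$ and $N^p$, and for a dense set of maps $f\colon M\to N$, only finitely many fibers have nonzero weight, and the weights add up to $\langle P(\nu_f),[M]\rangle$.

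By Theorem 2.7, every $P$ is $1$-countable. Let $I_q$ be the ideal generated by the $p_j$ with $2j>q+1$.

**Theorem 2.8.**

1. *Every $P\in I_q$ of degree $4k$ is $q$-countable, with weights carried by single singular points of corank at least two.*
2. *If $q$ is even, no other $P$ is $q$-countable.*
3. *If $q\ge3$ is odd and $k\ge2$, some $P$ is not $q$-countable. A $q$-countable $P$ restricts on $BSO(q)$ to a multiple of the Hirzebruch class $L_k$. The $3$-countable polynomials modulo $I_3$ form a space of dimension at most that of the modular forms of weight $2k$ for $SL_2(\mathbb Z)$.*

## 3 Symmetries and classes of singularities

In this section $q\geq1$ is arbitrary.

**Lemma 3.1.** *Let $F\colon(\mathbb R^{m+q},0)\to(\mathbb R^m,0)$ be a polynomial with $dF_0=0$ and $t(F)<\infty$. Suppose that $F$ is equivariant for linear circle actions on the source and the target, not both trivial. Then $m=1$. If $q=1$, then $F$ is the definite fold.*

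*Proof.* Complexify to obtain a $\mathbb C^*$-equivariant map $F\colon V\to W$, and put $Z=F^{-1}(0)$. Since $t(F)<\infty$, the differential is onto at the points of $Z\setminus\{0\}$ near $0$. Such points exist because $q\geq1$.

Split $V=V_+\oplus V_0\oplus V_-$, and likewise $W$, by the sign of the weight. As the actions are real, opposite weights have equal multiplicities.

If $V_+=0$, then the components of $F$ of nonzero weight vanish identically. Surjectivity then forces $W=W_0$, contrary to the hypothesis. So $V_+\ne0$. Let $a>0$ be the largest weight of $V$, and $d\ge0$ the largest weight of $W$.

*Case 1: $Z\cap V_+\ne\{0\}$.* This set is $\mathbb C^*$-invariant, so it contains nonzero points arbitrarily close to $0$. At such a point, a component of $F$ of weight $-d$ has nonzero differential. It therefore contains a monomial $uy$, where $u$ is a monomial in the coordinates of $V_+$ and $y$ is a coordinate. The monomial $u$ is not constant, since $dF_0=0$. As $y$ has weight at least $-a$, we get $d<a$.

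It follows that $F$ vanishes on the weight space $V_a$. Repeat the argument at a point of $V_a$. Now $u$ has weight at least $a$, so $d=0$.

Along $V_a$, the differential of $F_j$ is therefore $z\mapsto b_j(z,\cdot)$ for a bilinear form $b_j$ on $V_a\times V_{-a}$. These two spaces have equal dimension. If $m\ge2$, some nontrivial combination of $b_1$ and $b_2$ is degenerate. Then $dF$ fails to be onto along a line in $V_a\subset Z$, which is impossible.

Hence $m=1$ and $b_1$ is nondegenerate. If $q=1$, the quadratic part of $F$ is a nonzero rotation invariant form on $\mathbb R^2$. So $F$ is the definite fold.

*Case 2: $Z\cap V_+=\{0\}$.* Since $F(V_+)\subset W_+$, we have $\dim W_+\ge\dim V_+$. Therefore
$$\dim V_0-\dim W_0=q+2(\dim W_+-\dim V_+)\ge1 .$$
As $F(V_0)\subset W_0$, the set $Z\cap V_0$ contains nonzero points near $0$. At such a point $dF$ is an equivariant surjection. Together with the inequality above, this shows that $W_+\cong V_+$ as representations.

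A component of $F$ of the smallest positive weight is then linear on $V_+$, and hence vanishes there. So $Z\cap V_+$ is defined by fewer than $\dim V_+$ equations and has positive dimension. This is a contradiction. ∎

*Proof of Proposition 2.1.* We use induction on $c$, and the basic properties of semialgebraic sets [BCR]. Suppose that the classes of depth less than $c$ have been chosen. Let $Y$ be the set of essential singularities not yet used. Assume that, in every versal base, the parameters whose fiber has a point of $Y$ have codimension at least $c$. This holds for $c=1$.

By (V3), we may set aside the singularities with $t>t_c$, where $t_c$ is so large that they occur in codimension greater than $c$. The others are represented in finitely many spaces $\mathcal P(m,r)$, with $r=t_c+2$. Fix $m$, and let $Y_m\subset\mathcal P$ be the semialgebraic set of their representatives of corank $m$.

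The parameters whose fiber has a point of $Y_m$ form the image of
$$\pi\colon Y_m\times\mathbb R^{m+q}\to\mathcal P,\qquad \pi(F,x)=F(\,\cdot-x).$$
This map is locally finite-to-one, because the singular points in question are isolated in their fibers. Hence a subset of $Y_m$ of codimension greater than $c+m+q$ in $\mathcal P$ occurs in codimension greater than $c$ in versal bases. Call such a subset *negligible*.

Discard from $Y_m$ every $F$ with one of the following properties.

(a) At $F$, the set $Y_m$ is not a submanifold of codimension $c+m+q$, or $\pi$ is not an immersion at $(F,0)$, or the family over $Y_m$ is not Whitney regular along $Y_m\times\{0\}$.

(b) Arbitrarily small deformations of $F$ have, arbitrarily near the origin, a point of $Y$ together with another singular point.

(c) Arbitrarily small deformations of $F$ have, in arbitrarily small balls, no point of $Y_m$, but have either a point of $Y$ or total depth at least $c$.

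These conditions are semialgebraic, and they are contact invariant by (V2). They are also negligible. For (a), this follows from generic smoothness and Whitney's theorem.

For (b) and (c), work in a fixed small ball around a given singular point. By the product structure in (V2), the parameters described in (b) have codimension greater than $c$, and so does their closure. The parameters described in (c) have codimension at least $c$, by the inductive hypothesis and (2) for smaller depths. They are disjoint from the locus of fibers with a point of $Y_m$ in the ball. So their closure meets that locus only in their frontier, which has codimension greater than $c$.

At every remaining $F$, assertion (2) holds with $Y_m$ in place of the class of $F$, and $B_F$ is the local image of $\pi$.

It remains to cut the moduli into cells. Discard a further negligible invariant set so that the dimension of the orbits is locally constant, and treat each dimension separately. Semialgebraic choice gives a semialgebraic map $\rho$ selecting one point of each orbit. Its points of discontinuity form an invariant negligible set, which we discard.

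By Hardt's theorem, the image of $\rho$ can be divided into open simplices over each of which $\rho$ is a product. The classes of depth $c$ are the inverse images of the simplices of top dimension. They are open in what remains of $Y_m$, and they satisfy (1) and (2). Everything left over is negligible. This gives (3) and the next inductive hypothesis.

Finally, the orbit of $F$ has codimension $t(F)$ in a versal base. So $F$ is used by the stage $c=t(F)$ at the latest. ∎

Let $B_\alpha$ be the homotopy quotient of $J_\alpha$ by $O(m+q)\times O(m)$. It classifies triples consisting of Euclidean bundles $K$, $Q$ and a fiberwise polynomial map $K\to Q$ of class $\alpha$. The spaces $\xi_F$ form a vector bundle over it.

**Corollary 3.2.** *If $\alpha$ has corank at least two, or if $q=1$, then $B_\alpha$ is homotopy equivalent to the classifying space of a finite group.*

*Proof.* The group $O(m+q)\times O(m)$ is a maximal compact subgroup of the contact group of $r$-jets. By Proposition 2.1(1), $B_\alpha$ is homotopy equivalent to the classifying space of the stabilizer of a jet.

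This stabilizer is a real algebraic group, so it is homotopy equivalent to a maximal compact subgroup $G$. After conjugation, $G$ acts linearly, and the jet is an equivariant polynomial. By Lemma 3.1, $G$ contains no circle. Hence it is finite. ∎

## 4 Families of singular fibers

In Sections 4 and 5 we take $q=1$.

Consider a compact family of germs of class $\alpha$. By Whitney regularity there is an $\varepsilon>0$ such that all spheres of radius at most $\varepsilon$ are transverse to the zero sets. So the half-branches form a finite covering of $B_\alpha$. An orientation of $K-Q$ makes each half-branch incoming or outgoing.

Form the space of the following data, taking the homotopy quotient by permutations:

- a finite collection of points of the spaces $B_\alpha$;
- an orientation of each $K-Q$;
- a matching of the outgoing half-branches with the incoming ones.

The components of this space are the types. Write $B_{\mathfrak F}$ for the component of the type $\mathfrak F$. By Corollary 3.2, it is homotopy equivalent to the classifying space of a finite group. It carries the bundle $\xi$, whose rank is the depth of $\mathfrak F$.

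Let $f\colon M\to N$ be generic, and suppose that the fibers of type $\mathfrak F$ lie over a compact submanifold $S$. Let $U$ be a thin tubular neighborhood of $S$, with points $(s,v)$, where $v$ is a normal vector at $s\in S$.

At each essential singular point over $s$, let $K$ and $Q$ be the kernel and cokernel of $df$. Choose metrics and eliminate the regular variables. Near that point, the fiber over $(s,v)$ is then given by an equation
$$\Phi_s(x,v)=0,\qquad x\in K,\quad \Phi_s(x,v)\in Q. \tag{4.1}$$
The jets of the maps $\Phi_s(\cdot,0)$, together with the edges of the fibers, define a map $\psi\colon S\to B_{\mathfrak F}$. The derivatives in $v$ identify the normal bundle of $S$ with $\psi^*\xi$. Up to homotopy, these data do not depend on the metrics.

The essential parts form an open and closed subset of $f^{-1}(S)$. So for $U$ thin we have
$$f|_{f^{-1}(U)}=g\sqcup g', \tag{4.2}$$
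where the fibers of $g$ over $S$ are the essential parts, and $g'$ has only definite folds. The next two lemmas deal with $g'$ and $g$ in turn.

**Lemma 4.1.** *A proper oriented map $g'\colon E\to N$ with only definite folds is cobordant to the empty map through a map with only definite folds.*

*Proof.* The space of components of the fibers is a manifold with boundary, immersed in $N$ (see [S93]). Write it as $\{h\ge0\}$ in a slightly larger manifold $\Sigma$, with an immersion $\iota\colon\Sigma\to N$. Here $h<1$, and $0$ is a regular value of $h$.

The Morse lemma with parameters gives the fibers near the boundary a linear structure. Since $\mathrm{Diff}^+(S^1)\simeq SO(2)$, this structure extends over the interior. So there is a Euclidean plane bundle over $\Sigma$ in which
$$E=\{(z,u):|u|^2=h(z)\},\qquad g'(z,u)=\iota(z).$$
The required cobordism is
$$\{|u|^2\le h(z)\}\to N\times[0,1],\qquad (z,u)\mapsto(\iota(z),\,h(z)-|u|^2).\qquad∎$$

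**Lemma 4.2.** *Let $T$ be a compact manifold and $\psi\colon T\to B_{\mathfrak F}$ a map. There is a proper oriented map $g$ to an open disk bundle $U\subset\psi^*\xi$ with the following properties.*

- *Its fibers over $T$ equal their essential parts and are classified by $\psi$.*
- *Its Kodaira–Spencer map in the normal direction is the identity of $\psi^*\xi$.*
- *All its other fibers have smaller depth.*

*If such a map is given over $\partial T$, then after shrinking $U$ we may choose $g$ to extend it.*

*Proof.* The vertices form a finite covering of $T$. Over this covering we have bundles $K$, $Q$ and polynomial maps $F_s\colon K\to Q$ between their fibers. Choose smooth maps $\Phi_s(x,v)$ subject to two conditions:

- the $r$-jet of $\Phi_s(\cdot,0)$ is $F_s$;
- the derivative in $v$ induces the projection $\xi\to\xi_{F_s}$.

Both conditions are affine. So such maps exist by a partition of unity, and the equations (4.1) of a map given over $\partial T$ can be extended.

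The tangent space of $B_F$ in $\mathcal P$ consists of polynomials without constant term. Indeed, it is spanned by the tangent space of $J_\alpha$ and the partial derivatives of $F$. Therefore $v\mapsto\partial_v\Phi_s(0,0)$ maps onto $Q$, and $\{\Phi=0\}$ is a manifold near the zero section.

Restrict to $|x|\le\varepsilon$ and $|v|<\delta$, with $\delta\ll\varepsilon$. The locus $|x|=\varepsilon$ is then the covering of $U$ by the half-branches. Join its sheets by bundles of intervals according to the matching. This gives a proper oriented map $g$.

For a map given over $\partial T$, the part outside the $\varepsilon$-balls is also a bundle of oriented intervals when $\delta$ is small, by Ehresmann's theorem. Identifications of oriented intervals form a contractible space, so the two constructions can be made to agree.

Finally, by Proposition 2.1(2), the locus of maximal depth is a submanifold of codimension $\operatorname{rank}\xi$ containing $T$. For small $\delta$ it therefore equals $T$. ∎

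We now introduce a classifying space. Let $\gamma$ be the tautological oriented $(D-1)$-plane bundle over a finite Grassmannian. Consider the based maps $S^D\to\mathrm{Th}(\gamma)$ which are smooth away from the inverse image of the base point. The zero set of such a map is a compact oriented curve with local equations.

Let $X_\tau$ be the space of those maps for which all components of this curve lie in $\tau$, in the limit as $D$ and the Grassmannian grow. Let $X^c\subset X_\tau$ be the subspace where the depth is at most $c$, and put $X^{-1}=\emptyset$. Each of these conditions is open. Here openness in smooth families suffices, because a $C^\infty$ convergent sequence has a subsequence lying on a smooth path.

Because of this openness, the Pontrjagin–Thom construction applies unchanged. A map $N\to X_\tau$, made transverse by a small perturbation, gives a $\tau$-map $M\to N$. A $\tau$-map, lifted to an embedding in $N\times\mathbb R^D$, gives a collapse map $N\to X_\tau$. These constructions are inverse to each other up to homotopy and cobordism, also relative to a boundary, and they preserve the depths of fibers. In particular,
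$$\pi_p(X_\tau)=\mathrm{Cob}_\tau(p).$$

The space $X_\tau$ is connected by Lemma 4.1. Loop sum corresponds to disjoint union of fibers. It makes $X_\tau$ a homotopy associative and commutative $H$-space, and it maps $X^c\times X^{c'}$ into $X^{c+c'}$.

**Proposition 4.3.** *For $c\ge0$ there is an isomorphism of stably framed bordism groups*
$$\Omega^{\mathrm{fr}}_p(X^c,X^{c-1})\cong\bigoplus_{\mathfrak F}\Omega^{\mathrm{fr}}_p\bigl(D(\xi),S(\xi)\bigr).$$
*The sum is over the types of depth $c$ in $\tau$, and the disk and sphere bundles are taken over $B_{\mathfrak F}$. Consequently $H_p(X^c,X^{c-1})=0$ for $p\ne c$, and the count identifies $H_c(X^c,X^{c-1})$ with $C_c(\tau)$.*

*Proof.* An element on the left is represented by a generic $\tau$-map $f$ over a compact stably framed $p$-manifold $N$. Its fibers have depth at most $c$, and depth less than $c$ over $\partial N$.

The fibers of depth $c$ lie over a closed submanifold $S$ of the interior. The data obtained from (4.1) make $S$ an element on the right. Applying the same construction to generic bordisms shows that this defines a homomorphism. It is onto by Lemma 4.2, applied to closed manifolds $T$.

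Suppose that $f$ is in the kernel, so that $S$, with its data, bounds a manifold $T$. Away from $S$ the depth is less than $c$. Hence the class of $f$ is unchanged if we restrict $f$ to a thin tubular neighborhood of $S$.

There $f=g\sqcup g'$ as in (4.2). By Lemma 4.1, we can remove $g'$ by a cobordism which changes no depths. By Lemma 4.2, $g$ extends over a disk bundle over $T$, with depth less than $c$ over the sphere bundle. The extension is a $\tau$-map because $\tau$ is open. So it is a null-bordism, and the homomorphism is injective.

For $c=0$ the same argument applies, with $S=N$ and $B_{\mathfrak F}$ a point.

Rational framed bordism is rational homology. By the Thom isomorphism, the summand of $\mathfrak F$ becomes $H_{p-c}(B_{\mathfrak F})$ with coefficients twisted by the orientations of $\xi$. Since $B_{\mathfrak F}$ classifies a finite group, this vanishes unless $p=c$ and $\xi$ is orientable. In that case it is $\mathbb Q$. ∎

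## 5 Proofs of the main theorems

*Proof of Theorem 2.6.* By Proposition 4.3, the filtration of $X_\tau$ by the open sets $X^c$ has the homological properties of a filtration by skeleta. The generator corresponding to $\mathfrak F$ is represented by a transverse disk. So the connecting homomorphism is the map $\partial$ of Definition 2.5. Thus $\mathcal C(\tau)$ is a chain complex, and
$$H_*(X_\tau)\cong H_*(\mathcal C(\tau)). \tag{5.1}$$
Under (5.1), a generic map $f$ to a closed stably framed manifold corresponds to $\#f$.

Disjoint union of fibers makes $\mathcal C(\tau)$ a graded algebra. A type is an unordered collection of connected types. It is co-orientable exactly when each of them is and none of odd depth is repeated. So $\mathcal C(\tau)$ is the free graded commutative algebra on the co-orientable connected types.

A transverse disk for a union is a product of transverse disks, so $\partial$ is a derivation. Loop sum respects the filtration, so (5.1) is an isomorphism of algebras.

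By the theorem of Milnor and Moore [MM], $H_*(X_\tau)$ is the free graded commutative algebra $\Lambda V$ on
$$V=\pi_*(X_\tau)\otimes\mathbb Q=\mathrm{Cob}_\tau(*)\otimes\mathbb Q .$$
This proves the assertion about $\mathcal C(\tau)$.

Choose cycles representing a basis of $V$. They define a quasi-isomorphism $(\Lambda V,0)\to\mathcal C(\tau)$ between connected chain algebras, both free as graded commutative algebras. Over $\mathbb Q$, such a map induces an isomorphism on the homology of the indecomposables. Indeed, each such algebra is the tensor product of a minimal and a contractible one, and a quasi-isomorphism of minimal algebras is an isomorphism.

The indecomposables of $\mathcal C(\tau)$ form the complex $\mathcal C^{\mathrm{con}}(\tau)$. Hence $V\cong H_*(\mathcal C^{\mathrm{con}}(\tau))$. ∎

The proof also shows that, in positive degrees, the kernel of $H_*(\mathcal C(\tau))\to H_*(\mathcal C^{\mathrm{con}}(\tau))$ is spanned by products of classes of positive degree.

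*Proof of Theorem 2.7.* Here $\mathrm{Cob}_\tau(p)=\Omega^{SO}_{p+1}$, so the first assertion is a case of Theorem 2.6.

Let $p=4k-1$. For maps to closed stably framed $p$-manifolds, the number $\langle P(\nu_f),[M]\rangle=P[M]$ is a bordism invariant. It therefore defines a linear functional on $H_p(X_\tau)$.

The product of two classes $M_i\to N_i$ of positive degree has source
$$(M_1\times N_2)\sqcup(N_1\times M_2).$$
Its Pontrjagin numbers vanish, because the $N_i$ are stably framed and of positive dimension. So the functional factors through $H_p(\mathcal C^{\mathrm{con}}(\tau))$. Let $w_P$ be a cocycle representing it. Then (2.1) holds for closed stably framed $N$.

For general $N$, we may assume that $N$ is closed and connected, by doubling a compact neighborhood of $f(M)$ and treating components separately. There is a map $N'\to N$ of nonzero degree with $N'$ closed and stably framed, again because rational framed bordism is rational homology.

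Make this map transverse to $f$ and to the submanifolds over which the various types occur. The pull-back of $f$ is then generic, and both sides of (2.1) are multiplied by the degree. This proves (2.1).

Finally, the classes $f_!P(\nu_f)$ are compatible with cobordism and with transverse pull-back. So they come from classes in $H^*(X_\tau)$. By Thom's theorem, as $P$ runs over the Pontrjagin monomials of positive degree, they give a basis of the dual of $\pi_*(X_\tau)\otimes\mathbb Q$. Hence they generate the cohomology ring of the $H$-space $X_\tau$. The last assertion now follows from the dual of (5.1). ∎

## 6 Fibers of higher dimension

In this section we prove Theorem 2.8. Recall that $p=4k-q\geq1$.

*Proof of (1).* Take $m$ and $r$ large. Let $J$ be the vector space of $r$-jets $(\mathbb R^{m+q},0)\to(\mathbb R^m,0)$, with $H=SO(m+q)$ acting on the source. The equivariant cohomology $H^*_H(J)$ contains the class $P$.

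Given $f$, choose a bundle $\eta$ over $N$ and a trivialization $TN\oplus\eta\cong\mathbb R^m$. The jets of $f$, extended by the identity of $\eta$, define a map from $M$ to the homotopy quotient of $J$. This map pulls $P$ back to $P(\nu_f)$.

Let $A\subset J$ be the open set of jets of corank at most one. We claim that $P$ vanishes in $H^*_H(A)$. In the relevant degrees, the homotopy quotient of the regular jets is $BSO(q)$, where $P$ vanishes.

The homotopy quotient of the jets of corank one is doubly covered by $BSO(q+1)$, with normal bundle the tautological bundle. By the Gysin sequence, $P$ comes from a class $\beta$ of degree $4k-q-1$ on this stratum. We may regard $\beta$ as a class on $BSO(q+1)$.

If $q$ is even, this degree is odd, so $\beta=0$. If $q$ is odd, the product of $\beta$ with the Euler class is the restriction of $P$ to $BSO(q+1)$. This restriction is zero because $P\in I_q$. So again $\beta=0$, and the claim holds.

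Let $A_c$ be the union of $A$ and the jets of depth at most $c$. It is open. The set $A_c\setminus A_{c-1}$ is a closed submanifold of $A_c$ of codimension $c+q$. It consists of the classes $\alpha$ of depth $c$ and corank at least two.

By elimination of the regular variables, the homotopy quotient of the jets of class $\alpha$ is equivalent to the space of the following data: a point of $B_\alpha$, an orientation of $K-Q$, and an isometric embedding $Q\to\mathbb R^m$. For large $m$, the space of such embeddings is highly connected. Corollary 3.2 and the Thom isomorphism therefore give
$$H^{4k}_H(A_c,A_{c-1})=0\qquad(c<p).$$

By induction, $P$ vanishes on $A_{p-1}$. So on $A_p$ it is a linear combination of Thom classes of co-orientable strata of depth $p$. The jets of a generic map lie in $A_p$ and are transverse to these strata. Pulling back to $M$ expresses $\langle P(\nu_f),[M]\rangle$ as a weighted count of singular points. ∎

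For (2) and (3) we use the following observation. Let $f$ be $C^\infty$ stable, and suppose that each of its fibers is equivalent to infinitely many others. Then $\langle P(\nu_f),[M]\rangle=0$ for every $q$-countable $P$. Indeed, the formula applies to a map equivalent to $f$, and finiteness forces all the weights occurring in it to be zero.

This applies in particular to fiber bundles over closed $p$-manifolds. We also need a theorem of Ebert [E]. Consider the classes in $H^*(BSO(q))$ of degree greater than $q$ whose fiber integrals vanish for all oriented bundles of closed $q$-manifolds. For even $q$, only zero has this property. For odd $q$, these classes are spanned by the components of the Hirzebruch $L$-class.

*Proof of (2).* For even $q$, the ideal $I_q$ is the kernel of restriction to $BSO(q)$. If $P\notin I_q$, Ebert's theorem gives a bundle for which $f_!P(\nu_f)\ne0$. By Thom's theorem on realizing rational homology classes, we may take its base to be a closed oriented $p$-manifold. So $P$ is not $q$-countable. ∎

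*Proof of (3).* The same argument shows that a $q$-countable $P$ restricts on $BSO(q)$ to a multiple of $L_k$. For $q\ge5$ and $k\ge2$, the classes $p_1^k$ and $p_1^{k-2}p_2$ are independent on $BSO(q)$. So they are not both $q$-countable.

Now let $q=3$ and $k\ge2$. Modulo $I_3$, the class $P$ is a symmetric polynomial $P(a,b)$ of degree $2k$, even in each of the Euler classes $a,b$ of a maximal torus of $SO(4)$.

This torus acts on $\mathbb{CP}^2$ and preserves a Morse function whose three critical values are distinct. Let $M$ be the associated $\mathbb{CP}^2$-bundle over $B=\mathbb{CP}^i\times\mathbb{CP}^j$, where $i+j=2k-2$. The projection and the Morse function define a stable map
$$M\to B\times\mathbb R\subset B\times S^1,$$
to which the observation applies.

Put $g(a,b)=P(a,b)/ab$. By localization at the three fixed points, for all choices of $i$ and $j$, a $3$-countable $P$ satisfies
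$$g(a,b)+g(-a,b-a)+g(-b,a-b)=0. \tag{6.1}$$

The class $L_k$ satisfies (6.1), since the equivariant signature is constant. Also $L_k(a,0)\ne0$. After subtracting a multiple of $L_k$ from $P$, we may therefore assume that $g$ is a polynomial. It is symmetric, of degree $2k-2$, and odd in each variable.

For such polynomials, (6.1) is the defining relation of the odd period polynomials. By the Eichler–Shimura theorem, these form a space isomorphic to the space of cusp forms of weight $2k$ (see [KZ]). Adding one dimension for $L_k$ gives the stated bound.

This bound is at most $\lfloor k/6\rfloor+1$. The polynomials $P$ modulo $I_3$ form a space of dimension $\lfloor k/2\rfloor+1$, which is larger. So some $P$ is not $3$-countable. ∎

For odd $q\ge3$ we have given only necessary conditions outside $I_q$. It would be interesting to know whether the Pontrjagin number of $24$-manifolds attached by (6.1) to the cusp form of weight $12$ is counted by the singular fibers of maps into $\mathbb R^{21}$. It would also be desirable to find the cocycles $w_P$ explicitly for $k=2$, and to decide whether they can always be chosen invariant under $C^0$ equivalence.
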